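\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\pa{\partial}
\newcommand\fD{\operatorname{\phi-hc}}
\newcommand\CI{\mathcal C^\infty}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbT{\mathbb T}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\sB{\mathsf B}
\newcommand\ang[1]{\langle #1\rangle}
\renewcommand\hat[1]{\widehat{#1}}
\DeclareMathOperator\Ch{Ch}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\sfl{sf}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\diag{diag}

\title[Families index for hyperbolic cusps]{Families index for hyperbolic cusps with arbitrary boundary families}
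\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a families index theorem for Dirac-type operators of fibered hyperbolic cusp metrics with no assumption on the vertical family at the boundary. Its null spaces may jump on any closed set and its index need not vanish. We characterize the Fredholm families, compute the Chern character of the index of each of them, and show that every family has a Fredholm perturbation. This removes the hypotheses from the cohomological index formulas of Albin and Rochon. An example shows that the boundary contribution is in general not the adiabatic limit of the eta forms of the cross-sections.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A fibered hyperbolic cusp is an end whose cross-section fibers over a closed manifold, with fibers that shrink exponentially while the base keeps its size. The behavior of a Dirac-type operator on such an end is governed by the induced family of Dirac operators on the fibers, the vertical family. Vaillant \cite{Vaillant} obtained a Fredholm criterion and an index formula when the null spaces of the vertical family form a vector bundle. The case of an invertible vertical family was studied further by Moroianu \cite{Moroianu} and by Leichtnam, Mazzeo and Piazza \cite{LMP}. We refer to \cite{GSV} for a recent survey.

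For families of manifolds with cylindrical ends, Melrose and Piazza \cite{MP} proved an index theorem which requires nothing of the boundary operators. Albin and Rochon \cite{AR} carried their method over to fibered hyperbolic cusps. They need the vertical family either to have null spaces of constant dimension or to have an invertible perturbation. The first condition is unstable and the second is topologically obstructed \cite{MR}. If the vertical family has spectral flow around a loop, no perturbation of it satisfies either one. Wittmann \cite{Wittmann} has constructed the eta form of a family in which one simple eigenvalue crosses zero transversally, but the Bismut-Cheeger eta form is not available for general jumps.

The aim of this article is to dispense with both conditions. We replace the bundle of null spaces by a model which carries all of the small vertical eigenvalues. The vertical family has a smooth eta form relative to this model. The model is not translation invariant along the end, so it has no boundary operator in the usual sense, and we produce one by localizing it in the radial variable.

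Several of our tools are borrowed. The two models adapt constructions of Atiyah and Singer \cite{AS4, ASskew}. Coupling a family to another one with the opposite index, in order to define an eta form, is standard in differential K-theory \cite{BS, Liu2}. The radial localization is a version of the spectral localizer of Loring and Schulz-Baldes \cite{LS} and is close to the domain-wall operators of \cite{DW}. The passage from a cusp to a cylindrical end followed by an adiabatic limit is the method of \cite{LMP}.

\section*{Statement of results}

Let $X - M\to B$ be a fibration over a closed manifold whose fibers are compact even-dimensional manifolds with boundary. Suppose that its restriction to the boundary is a composition of fibrations
\begin{equation*}
 Z - \pa M\xrightarrow{\ \phi\ } D,\qquad Y - D\to B .
\end{equation*}
All fibers are oriented, and $h=\dim Y$. Let $x$ be a boundary defining function and put $r=-\log x$. A family of {\bf exact $\fD$ metrics} has the form
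\begin{equation*}
 g=g_{pt}+x\tilde g,\qquad g_{pt}=dr^2+\phi^*g_Y+x^2g_Z
\end{equation*}
near the boundary, where the coefficients of $\tilde g$ in the coframe $dr,\,dy,\,x\,dz$ are smooth up to $x=0$. Let $E$ be a graded Clifford module. Its connection is locally the tensor product of the spin connection and a unitary twisting connection which is smooth up to the boundary. We denote the grading by $\epsilon$ and put $\gamma=\cl(dr)$ and $\tau=\epsilon\gamma$. Let $\eth$ be the family of Dirac-type operators and let $\eth^V=x\eth|_{\pa M}$ be its {\bf vertical family}.

By a {\bf perturbation} of $\eth$ we mean a family
\begin{equation}\label{Pert}
 \cD=\eth+\chi(x)\left(x^{-1}A+A'+Q\right).
\end{equation}
Here $\chi$ is a cut-off function equal to one near the boundary, and $A$, $A'$, $Q$ are odd and self-adjoint. The operators $A$ and $A'$ are smoothing along the fibers of $\pa M\to D$, while $Q$ is smoothing along the fibers of $\pa M\to B$. We require $A$ to anti-commute with $\gamma$ and with $\cl(T^*D/B)$. Thus $A$ and $Q$ play the roles of the large and small perturbations of \cite{AR}. The choice $\cD=\eth$ is allowed.

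We call $\cD$ a {\bf Fredholm family} if it is Fredholm as an operator on the Hilbert $C(B)$-module of $L^2$ sections. This is the condition under which $\Ind\cD\in K^0(B)$ is defined. It holds for every gap-continuous family of Fredholm operators.

Put $\Phi=\eth^V+A$. In \S\ref{sec:Model} we construct, from the eigenspaces of $\Phi$ near zero, a {\bf horizontal model} on
\begin{equation*}
 N=D\quad (h\text{ odd}),\qquad N=D\times\bbS^1\quad(h\text{ even}).
\end{equation*}
It consists of a Clifford module $\cK$ on $\bbR\times N$, a family $\Psi$ on the fibers of $N\to D$ with the same small eigenvalues as $\Phi$, a smoothing operator $U$ matching the eigenspaces, and an operator
\begin{equation}\label{Model}
 \gamma\pa_r+\tau\eth_N+J'+e^r\Phi' .
\end{equation}
Here $\eth_N$ is the Dirac family of $N\to B$, and $J'$, $\Phi'$ are bounded and independent of $r$. When $h$ is odd, $\cK$ is a finite rank bundle of sections containing the null spaces of $\Phi$, and \eqref{Model} is the compression to $\cK$ of the first two terms in the expansion of $\cD$ at the boundary.

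The model gives two boundary families. The first is
\begin{equation*}
 \eth^V_U=\begin{pmatrix}\Phi&U^*\\U&-\Psi\end{pmatrix},
\end{equation*}
a smoothing perturbation of a Dirac family over $D$ which is always invertible. For the second, fix $\ell\geq1$ and $\rho\in\bbR$, let $\bar y$ be the point of $[-\ell,\ell]$ nearest to $y$, and consider on $\bbR_y\times N$ the operators
\begin{equation*}
 O=\gamma\pa_y+\frac y\ell\,\epsilon,\qquad
 \cL_{\ell,\rho}=O+\tau\eth_N+J'+e^{\rho+\bar y}\Phi' .
\end{equation*}
The harmonic oscillator $O^2=-\pa_y^2+y^2/\ell^2-\tau/\ell$ has eigenvalues $2j/\ell$, $j\geq0$. Let $\Pi_k$ be its spectral projection for $j\leq k$. The {\bf horizontal family} is
\begin{equation*}
 \eth^H=\eth^H_{\ell,\rho,k}=\Pi_k\cL_{\ell,\rho}\Pi_k .
\end{equation*}
It is a bounded self-adjoint perturbation of the Dirac family $\eth_N^{\oplus(k+1)}\oplus(-\eth_N)^{\oplus k}$ on the closed fibers of $N\to B$. We write $1\ll\ell\ll\rho\ll k$ to mean that $\ell\geq\ell_0$, $\rho\geq\rho_0(\ell)$ and $k\geq k_0(\ell,\rho)$ for suitable $\ell_0,\rho_0,k_0$.

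\begin{maintheorem}\label{MainIndex}
Let $\eth$ be any family of $\fD$ Dirac-type operators and let $\cD$ be as in \eqref{Pert}. Then $\cD$ is a Fredholm family if and only if there is a $c>0$ such that $|\eth^H_{\ell,\rho,k}|\geq c$ over all of $B$ for $1\ll\ell\ll\rho\ll k$. In that case, for $1\ll\ell\ll\rho\ll k$, we have in $H^{\mathrm{even}}(B)$
\begin{equation}\label{Formula}
 \Ch(\Ind\cD)=\int_{M/B}\hat A(M/B)\Ch'(E)-\int_{D/B}\hat A(D/B)\,\hat\eta(\eth^V_U)-\hat\eta(\eth^H).
\end{equation}
\end{maintheorem}

Powers of $2\pi i$ are included in the definitions of the forms. The first integral is computed with the {\bf product-type data}: near the boundary we use $g_{pt}$ and the twisting connection pulled back from $\pa M$. If $\tilde g=O(x)$, the original data give the same integral up to an exact form.

The second result says that Theorem \ref{MainIndex} applies to a perturbation of every family. Let $\eth_\pa$ be the Dirac family of $\pa M\to B$ for the metric $\phi^*g_Y+g_Z$. By \cite{MP} it always has spectral sections. Each spectral section $P$ defines an index $\Ind_P(\eth_b)$ for the family of Dirac operators with cylindrical ends.

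\begin{maintheorem}\label{MainExist}
For every family $\eth$ of $\fD$ Dirac-type operators and every spectral section $P$ of $\eth_\pa$, there is a perturbation \eqref{Pert} which is a Fredholm family and satisfies $\Ind\cD=\Ind_P(\eth_b)$ in $K^0(B)$.
\end{maintheorem}

One might hope to avoid the localization by using the Dirac families $\eth_x$ on the level sets of $x$. This fails once the null spaces jump.

\begin{maintheorem}\label{MainExample}
There is an unperturbed Fredholm family $\eth$ over $B=\bbS^2$, on a surface with one hyperbolic cusp, such that the $\eth_x$ are uniformly invertible for small $x$ and their eta forms converge modulo exact forms, but
\begin{equation*}
 \Ch(\Ind\eth)\neq\int_{M/B}\hat A(M/B)\Ch'(E)-\lim_{x\to0}\hat\eta(\eth_x).
\end{equation*}
\end{maintheorem}

In the unperturbed constant rank case, \cite{AR} also contains an identity of differential forms. We do not extend that identity, for a reason explained in \S\ref{sec:Examples}.

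Section \ref{sec:Review} collects the results that we quote. Theorem \ref{MainExist} is proved in \S\ref{sec:Pert}. In \S\ref{sec:Horizontal} we construct the model and prove the Fredholm criterion, and in \S\ref{sec:Index} we prove \eqref{Formula}. The examples, including Theorem \ref{MainExample}, are in \S\ref{sec:Examples}.

\section{Review of Fredholm families and eta forms}\label{sec:Review}

\subsection{Fredholm families}\label{sec:Fred}
When the null spaces of $\Phi$ jump, $\cD$ need not be gap-continuous. We therefore use the framework of \cite{Wahl}; see also \cite{Bunke95, Ebert}.

Every operator $\cE$ that we consider on a non-compact manifold is symmetric and is a sum of two terms. One is a continuous family of first order elliptic differential operators having bounded commutator with $r$. The other commutes with functions of $r$, and is bounded and norm-continuous on bounded ranges of $r$. Cutting off in $r$ shows that $\cE$ is essentially self-adjoint on compactly supported sections. Hence it is a regular self-adjoint operator on the Hilbert $C(B)$-module of $L^2$ sections. By Rellich's lemma, $\chi(\cE\pm i)^{-1}$ is compact on this module if $\chi$ has compact support.

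Such a family is Fredholm if and only if it is {\bf coercive}, meaning that for some $c>0$ and $r_1$ independent of the point of $B$,
\begin{equation*}
 \|\cE u\|\geq c\|u\|\quad\text{for all }u\in\CI_c\text{ supported in }|r|>r_1 .
\end{equation*}
Indeed, coercivity gives $\cE^2+\chi^2\geq c^2/2$ for some $\chi$ of compact support, so that $\cE$ is invertible modulo compact operators. Conversely, if $\cE$ is Fredholm then $\psi(\cE)$ is compact for some $\psi$ equal to one near zero. Its restriction to $|r|>r_1$ then tends to zero in norm as $r_1\to\infty$, which gives coercivity. Applying this over $B\times[0,1]$ shows that the index is constant along uniformly coercive homotopies. The coefficients of the homotopy need only be continuous locally uniformly in $r$.

A uniformly coercive path of self-adjoint families with invertible endpoints has a spectral flow in $K^1(B\times[0,1],B\times\{0,1\})=K^0(B)$ \cite{Wahl}. It is homotopy invariant and additive, and it vanishes on invertible paths. It extends the higher spectral flow of \cite{DZ}. For an odd Fredholm family $\cE$ and $a>0$ it is normalized by
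\begin{equation}\label{SfInd}
 \sfl(\cE+\mu\epsilon)_{\mu\in[-a,a]}=\Ind\cE .
\end{equation}

\subsection{Eta forms}\label{sec:Eta}
A Dirac family on closed oriented fibers, together with a smoothing perturbation making it invertible, has an eta form $\hat\eta$, defined modulo exact forms \cite{BC, MP, MP2, Bunke09}. Its differential is the fiber integral of $\hat A\Ch'$. For odd-dimensional fibers its degree zero part is half of the eta invariant. It is additive and changes sign on passing to the opposite family. The eta form of a vertical family over $D$ is taken after locally splitting off the spinors of $T(D/B)$, as in \cite{BC, AR}. All identities and limits of forms on $B$ are understood modulo exact forms, that is, after integration over smooth cycles.

Let $\sB$ be a Dirac family on odd-dimensional fibers, and let $V$ be a smooth family of bounded self-adjoint operators with $\sB+V$ invertible. Let $\vartheta\in\CI_c(\bbR)$ be real and equal to one near zero. The operators $V_j=\vartheta(\sB/j)V\vartheta(\sB/j)$ are smoothing and $(V-V_j)(\sB+i)^{-1}\to0$ in norm. We define $\hat\eta(\sB+V)=\hat\eta(\sB+V_j)$ for large $j$. The variation formula (\cite[Proposition 17]{MP}, \cite{DZ})
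\begin{equation}\label{Variation}
 \hat\eta(\sB+V(1))-\hat\eta(\sB+V(0))=\Ch\big(\sfl(\sB+V(t))_{t\in[0,1]}\big)
\end{equation}
for smoothing perturbations shows that this is independent of $j$. The formula then holds for bounded perturbations as well.

On a cylindrical end we identify $E^-$ with $E^+$ by means of $\tau$. A Dirac operator then has the form $\gamma\pa_r+\tau\sB$, and its positive part is $-\pa_r+\sB$. Suppose that $\cE$ is a bounded perturbation of a Dirac family which equals $\gamma\pa_r+\tau(\sB+V)$ on the end, with $\sB+V$ invertible. Then (\cite{MP}, \cite[Theorem 2.2.18]{Bunke09})
\begin{equation}\label{MP}
 \Ch(\Ind\cE)=\int_{M/B}\hat A(M/B)\Ch'(E)-\hat\eta(\sB+V).
\end{equation}
Here too the bounded case follows from the smoothing case, by the linear homotopy from $V$ to $V_j$.

We will use disjoint unions whose components have different dimensions of the same parity. These reduce to the equidimensional case by {\bf stabilization}. Multiply each component by a flat torus $F$ of even dimension, carrying a line bundle for which $\ker\eth_F$ is one-dimensional and even. The space of sections splits into the original space, on which we keep the perturbation, and its tensor product with $(\ker\eth_F)^\perp$. On the second summand the Dirac operator is invertible. The eta integrand vanishes there, because $e^{-t\eth_F^2}$ has supertrace zero on $(\ker\eth_F)^\perp$ and $\eth_Fe^{-t\eth_F^2}$ is odd. So stabilization changes neither indices, nor integrals of $\hat A\Ch'$, nor eta forms.

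\section{Families of $\fD$ Dirac-type operators and Fredholm perturbations}\label{sec:Pert}

\subsection{Behavior near the cusps}\label{sec:Cusps}
Let $\cH\to D$ be the bundle of $L^2$ sections of $E$ on the fibers $Z$, with its unitary connection $\nabla$. Let $f_\alpha$ and $e_i$ be orthonormal frames for $g_Y$ and $g_Z$, and put
\begin{equation*}
 \eth_0=\gamma\pa_r+\sum_\alpha\cl(f^\alpha)\nabla_{f_\alpha}.
\end{equation*}
A {\bf profile} is a positive, locally Lipschitz function $w(r)$ with $|w'|\leq w$. For a smooth profile let $g_w=dr^2+\phi^*g_Y+w^{-2}g_Z$, and pull the twisting connection back from $\pa M$. The Dirac operator of these data, acting on half-densities, is \cite[\S4]{BC}
\begin{equation}\label{Warped}
 \eth_w=\eth_0+w\,\eth^V+w^{-1}\Omega ,
\end{equation}
where the endomorphism $\Omega$ comes from the curvature of $\phi$. The family $\eth^V$ anti-commutes with $\gamma$ and $\cl(f^\alpha)$. Sobolev spaces on $\bbR\times\pa X$ refer to the cylindrical metric $g_1$. All constants are uniform over $B$.

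\begin{lemma}\label{lem:Normal}
For large $r$ we have
\begin{equation*}
 \cD=L+e^r\Phi+e^{-r}\mathcal R,\qquad L=\eth_0+J+Q .
\end{equation*}
Here $J=J_0+A'$, with $J_0$ an odd symmetric vertical differential operator of order at most one which is independent of $r$, and $\mathcal R$ is a first order differential operator which is bounded from $H^1$ to $L^2$.
\end{lemma}

\begin{proof}
There is a smooth positive endomorphism $1+O(x)$ taking the frame $\pa_r,f_\alpha,x^{-1}e_i$ to a $g$-orthonormal frame. It makes $E$ a Clifford module for $g_{pt}$, which we identify on the collar with the pull-back of $E|_{\pa M}$. (This is the identification used in \eqref{Pert}.) The frame fields map $x\CI$ to $\CI$, and their brackets have coefficients in $x^{-1}\CI$. By the Koszul formula the connection coefficients of $g$ and $g_{pt}$ in these frames differ by functions smooth up to $x=0$. The same holds for the two twisting connections, and the ratio of the volume forms is $1+O(x)$. Hence $\eth-\eth_{e^r}$ is a combination of $x\pa_r$, $x\nabla_{f_\alpha}$, $\nabla_{e_i}$ and $1$ with coefficients smooth up to $x=0$. Let $J_0$ be its value at $x=0$ and use \eqref{Warped}.
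\end{proof}

For a profile $w$ we put $\cD_w=L+w\Phi$. The next estimate takes the place of the spectral gap of $\Phi$.

\begin{lemma}\label{lem:Estimate}
There are $C$ and $T_0$ such that, if $u\in\CI_c$ and $w\geq T\geq T_0$ on the support of $u$, then
\begin{align}
 \|\eth_0u\|+\|w\Phi u\|&\leq C\big(\|\cD_wu\|+\|w^{1/2}u\|\big),\label{E1}\\
 \|\Phi u\|&\leq C\big(T^{-1}\|\cD_wu\|+T^{-1/2}\|u\|\big).\label{E2}
\end{align}
The right hand side of \eqref{E2} also bounds $\|w^{-1}u\|_{H^1}$.
\end{lemma}

\begin{proof}
The anti-commutator
\begin{equation*}
 \{\eth_0,w\Phi\}=w'\gamma\Phi+w\sum_\alpha\cl(f^\alpha)[\nabla_{f_\alpha},\Phi]
\end{equation*}
is $w$ times a vertical operator of order one. Since $\Phi$ is elliptic on the fibers,
\begin{equation*}
 |\ang{\{\eth_0,w\Phi\}u,u}|\leq\tfrac12\|w\Phi u\|^2+C\|w^{1/2}u\|^2 .
\end{equation*}
Expanding $\|(\eth_0+w\Phi)u\|^2$ gives \eqref{E1} when $J=Q=0$. The term $\|(J+Q)u\|\leq C(\|\Phi u\|+\|u\|)$ is absorbed when $T_0$ is large. For the remaining assertions apply \eqref{E1} to $w^{-1}u$, and use $|w'|\leq w$ and the ellipticity of $\eth_0+\Phi$ on the cylinder.
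\end{proof}

In particular $\|e^{-r}\mathcal Ru\|\leq Ce^{-r_1/2}(\|\cD_{e^r}u\|+\|u\|)$ if $u$ is supported in $r>r_1$. Therefore $\cD$ is coercive if and only if $\cD_{e^r}$ is coercive at $+\infty$, and then the segment joining them is uniformly coercive.

We will describe homotopies only for large $r$. The operators that occur have symbols $i\cl(G\xi)$, where the matrix $G$ has positive symmetric part in the frame $\pa_r,f_\alpha,e_i$. For $\cD_w$ with $w$ large this follows from the proof of Lemma \ref{lem:Normal}: $G$ is $\diag(1,1,w)$ plus a bounded matrix acting only on the vertical part of $\xi$. These symbols form a convex set. So each such end can be patched to $\eth$ with a cut-off function, and the index does not depend on how this is done.

\subsection{Comparison of two ends}
Coercivity depends only on the part of the operator near the null spaces of $\Phi$, in the following sense.

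\begin{lemma}\label{lem:Transfer}
Let $\cD_w=L+w\Phi$ and $\cD'_w=L'+w\Phi'$ be families on two cylinders over $B$, as in \S\ref{sec:Fred} for large $w$. Assume that both satisfy \eqref{E2} and that each is $\gamma\pa_r$ plus an operator commuting with functions of $r$. Let $U$ be an operator between the cross-sections, of norm at most one and preserving smooth sections, such that
\begin{equation}\label{U1}
 U\Phi=\Phi'U,\qquad \|(1-U^*U)u\|\leq C\|\Phi u\| .
\end{equation}
Suppose that $R=L'U-UL$ satisfies
\begin{equation}\label{U2}
 |\ang{Ru,v}|\leq C\big(\|\Phi u\|\,\|v\|+\|u\|\,\|\Phi'v\|\big).
\end{equation}
If $\cD'_{e^r}$ is coercive at $+\infty$, so is $\cD_{e^r}$, with constants depending only on those in the hypotheses.
\end{lemma}

\begin{proof}
Take $w=\max(e^r,T)$ with $T$ large, and let $u$ be supported in $r>\log T+1$. Put
\begin{equation*}
 \delta=T^{-1/2}\|(\cD_w-i)u\|,\qquad v=(\cD_w'-i)^{-1}U(\cD_w-i)u .
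\end{equation*}
By \eqref{E2} we have $\|\Phi u\|\leq C\delta$ and $\|\Phi'(\cD'_w+i)^{-1}\|\leq CT^{-1/2}$. Since $Uu-v=(\cD'_w-i)^{-1}Ru$, \eqref{U2} gives $\|Uu-v\|\leq C\delta$. Moreover $\cD'_wv=U\cD_wu+i(v-Uu)$.

Let $\chi(r)$ vanish for $r\leq\log T$ and equal one for $r\geq\log T+1$. As $\chi Uu=Uu$ and $\chi'Uu=0$, we find
\begin{equation*}
 \|\chi v\|\geq\|u\|-C\delta,\qquad \|\cD'_w(\chi v)\|\leq\|\cD_wu\|+C\delta .
\end{equation*}
Coercivity of $\cD'_{e^r}$ now yields $\|\cD_wu\|\geq c\|u\|-C\delta$. For large $T$ this implies $\|\cD_wu\|\geq\frac c2\|u\|$.
\end{proof}

\subsection{Existence of Fredholm perturbations}
Given a spectral section $P$ of $\eth_\pa$, choose as in \cite{MP} a self-adjoint smoothing family $Q_P$ such that $\eth_\pa+Q_P$ is invertible with positive spectral projection $P$. Put $Q=\tau Q_P$. The operator
\begin{equation*}
 L_P=\eth_0+\eth^V+\Omega+Q=\gamma\pa_r+\tau(\eth_\pa+Q_P)
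\end{equation*}
satisfies $\|L_Pu\|\geq c\|u\|$ on the whole cylinder.

Choose three even functions in $\CI_c(\bbR;[0,1])$, the first equal to one near zero and each of the others equal to one on the support of its predecessor. For $a\geq1$ let $\vartheta_0,\vartheta_1,\vartheta_2$ be these functions of $\eth^V/a$. Set
\begin{equation*}
 A=-\eth^V\vartheta_1,\qquad\text{so that}\qquad \Phi=\eth^V(1-\vartheta_1).
\end{equation*}
The null spaces of $\Phi$ jump in general. However, $\Phi$ has the same sign as $\eth^V$, and this turns out to be enough.

\begin{proposition}\label{prop:Sign}
If $a$ is large, there is a $C$ such that $\|u\|\leq C\|(L_P+s\Phi)u\|$ for all $u\in\CI_c$ and all continuous functions $s(r)\geq0$.
\end{proposition}

\begin{proof}
Put $f=(L_P+s\Phi)u$ and $\|u\|_{1/2}=\|(1+(\eth^V)^2)^{1/4}u\|$. The operator $\Sigma=\eth^V(1+(\eth^V)^2)^{-1/2}$ is a smooth vertical family of order zero which anti-commutes with $\gamma$ and $\cl(f^\alpha)$. Hence $\{\eth_0+\Omega+Q,\Sigma\}$ is bounded. Since $s\Sigma\Phi\geq0$, we get $\operatorname{Re}\ang{f,\Sigma u}\geq\|u\|_{1/2}^2-C\|u\|^2$, and so
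\begin{equation}\label{Half}
 \|u\|_{1/2}\leq C(\|f\|+\|u\|)
\end{equation}
with $C$ independent of $a$ and $s$.

We claim that
\begin{equation}\label{Comm}
 \|(1-\vartheta_0)u\|+\|[L_P,\vartheta_0]u\|\leq Ca^{-1/2}\|u\|_{1/2}.
\end{equation}
The bound on the first term follows from the spectral theorem. It implies the bound on $[\Omega+Q,\vartheta_0]u$, because $\Omega+Q$ is bounded for both norms. The rest of the commutator is $\sum\cl(f^\alpha)[\nabla_{f_\alpha},\vartheta_0]$. As $[\nabla_{f_\alpha},\eth^V]$ is vertical of order one, for non-real $z$ in a bounded set we have
\begin{equation*}
 \big\|[\nabla_{f_\alpha},(\eth^V/a-z)^{-1}]u\big\|
 \leq\frac{C}{a|\operatorname{Im}z|}\sup_{\lambda\in\bbR}\frac{(1+\lambda^2)^{1/4}}{|\lambda/a-z|}\,\|u\|_{1/2}
 \leq\frac{Ca^{-1/2}}{|\operatorname{Im}z|^2}\|u\|_{1/2}.
\end{equation*}
The Helffer-Sj\"ostrand formula now gives \eqref{Comm}.

Since $\vartheta_0\Phi=0$, we have $L_P\vartheta_0u=\vartheta_0f+[L_P,\vartheta_0]u$. The invertibility of $L_P$ and \eqref{Comm} give $\|u\|\leq C\|f\|+Ca^{-1/2}\|u\|_{1/2}$. Insert \eqref{Half} and take $a$ large.
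\end{proof}

\begin{proof}[Proof of Theorem \ref{MainExist}]
Take $A$ and $Q$ as above. Put $K=J_0-\eth^V-\Omega$ and $A'=-\vartheta_2K\vartheta_2$. The operator $L$ of Lemma \ref{lem:Normal} is then
\begin{equation*}
 L=L_P+K(1-\vartheta_2)+(1-\vartheta_2)K\vartheta_2 .
\end{equation*}
We have $1-\vartheta_2=m(\eth^V)\Phi$ for a function $m$ with $|m(\lambda)|\leq C(1+|\lambda|)^{-1}$. Thus $L-L_P=R_1\Phi+\Phi R_2$ with $R_1$ and $R_2$ bounded.

By Proposition \ref{prop:Sign}, $L_P+e^r\Phi$ is coercive. Lemma \ref{lem:Transfer} with $U=1$ shows that $(1-t)L+tL_P+e^r\Phi$ is coercive, uniformly in $t\in[0,1]$. In particular $\cD$ is a Fredholm family. By Proposition \ref{prop:Sign} again, the homotopy $L_P+te^r\Phi$, $t\in[0,1]$, is uniformly coercive. At $t=0$ it is the cylindrical end which defines $\Ind_P(\eth_b)$.
\end{proof}

\section{The horizontal family}\label{sec:Horizontal}

We return to an arbitrary perturbation \eqref{Pert}.

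\subsection{The horizontal model}\label{sec:Model}
Fix $0<\kappa\leq1$. At each point of $D$ let $\cH_\kappa\subseteq\cH$ be the spectral subspace of $\Phi$ for $[-\kappa,\kappa]$. Fix an even function $\varphi\in\CI_c((-\kappa/4,\kappa/4);[0,1])$ equal to one near zero. Let $\cC\to D$ be the bundle of algebras generated by $\epsilon$, $\gamma$ and $\cl(T^*D/B)$. Even functions of $\Phi$ are $\cC$-linear.

\begin{lemma}
There is a smooth $\cC$-invariant subbundle $W\subseteq\cH$ of finite rank, consisting of smooth sections, which contains $\cH_\kappa$ at every point.
\end{lemma}

\begin{proof}
If $\dim Z=0$ take $W=\cH$. Otherwise every irreducible $\cC$-module occurs with infinite multiplicity in each fiber of $\cH$. Since the unitary group is contractible in the strong topology \cite{DD}, $\cH$ is isomorphic to $\cC\otimes\ell^2$. Let $\vartheta\in\CI_c(\bbR)$ be even and equal to one on $[-\kappa,\kappa]$. As $\vartheta(\Phi)$ is compact, there is a $\cC$-linear projection $p$ of finite rank with $\|(1-p)\vartheta(\Phi)\|<1$. By approximation and functional calculus we may take $p$ to be a smooth family of smoothing operators. The operator $S=1-(1-p)\vartheta(\Phi)$ is invertible and $\cC$-linear, and it agrees with $p$ on $\cH_\kappa$. Take $W=S^{-1}(\operatorname{Ran}p)$.
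\end{proof}

Let $\omega$ be Clifford multiplication by the volume form of $\bbR\times Y$, normalized to be a self-adjoint involution. We write $\eth_0'$ for the analogue of $\eth_0$ on the model.

\medskip
{\bf The case of odd $h$.} The involution $\sigma=\epsilon\omega$ is central in $\cC$ and anti-commutes with $\Phi$. Let $\cH_\pm$ be its eigenbundles and put
\begin{equation*}
 \cK_-=W\cap\cH_-,\qquad \cK_+=\{v\in\cH_+:\Phi v\in\cK_-\},\qquad\cK=\cK_+\oplus\cK_- .
\end{equation*}
The Fredholm family $\cH_+\to\cH_-/\cK_-$ induced by $\Phi$ is surjective, so $\cK$ is a smooth $\cC$-invariant bundle of finite rank. It contains $\cH_\kappa$. Let $\cP$ be the orthogonal projection onto $\cK$, give $\cK$ the connection $\cP\nabla$, and set
\begin{equation*}
 \Psi=\Phi'=\cP\Phi\cP,\qquad U=\varphi(\Phi):\cH\to\cK,\qquad L'=\cP L\cP=\eth_0'+J',
\end{equation*}
where $J'=\cP(J+Q)\cP$. On $\cH_\kappa$ we have $\Psi=\Phi$. On the orthogonal complement of $\cH_\kappa$ in $\cK$, the operator $\Phi$ maps the $+$ part onto the $-$ part and expands lengths by more than $\kappa$. Hence $|\Psi|>\kappa$ there.

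\medskip
{\bf The case of even $h$.} Now $\sigma=i\epsilon\omega$ is an odd self-adjoint involution which anti-commutes with $\gamma$ and $\cl(f^\alpha)$ and commutes with $\Phi$. Thus $\Lambda=\sigma\Phi$ is self-adjoint and $\cC$-linear. Let $\beta$ be a smooth odd non-decreasing function with $\beta(\lambda)=\lambda$ for $|\lambda|\leq\kappa/4$ and $\beta(\lambda)=1/2$ for $\lambda\geq\kappa$. The unitary operator $\Theta=\exp(2\pi i\beta(\Lambda))$ equals $-1$ on $\cH_\kappa^\perp$, so it preserves $W$.

Let $\cK\to D\times\bbS^1$ be the bundle whose sections are the $W$-valued functions with $v(\theta+2\pi)=\Theta v(\theta)$. It is a Clifford module for the product metric if we put $\cl(d\theta)=-i\sigma$. Interpolating in $\theta$ between a Clifford connection on $W$ and its conjugate by $\Theta$ gives a Clifford connection with $\nabla_{\pa_\theta}=\pa_\theta$. The vertical Dirac family is $\Psi=-i\sigma\pa_\theta$. The eigenfunctions of $-i\pa_\theta$ with eigenvalue $\lambda\in(-\kappa/4,\kappa/4)$ are exactly the functions $e^{i\lambda\theta}v$ with $\Lambda v=\lambda v$. We set
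\begin{equation*}
 \Phi'=\beta(\Psi),\qquad Uv=(2\pi)^{-1/2}e^{i\theta\Lambda}\varphi(\Lambda)v .
\end{equation*}
Since $U$ is a smooth $\cC$-linear family of smoothing operators, $G=UL-(\eth_0'+\Psi)U$ is a bounded operator between the cross-sections. Put
\begin{equation*}
 J'=\tfrac12(GU^*+UG^*),\qquad L'=\eth_0'+\Psi+J' .
\end{equation*}

\medskip
In both cases $L'=\gamma\pa_r+\tau\eth_N+J'$, and by construction
\begin{equation}\label{Intertwine}
 U\Phi=\Psi U=\Phi'U,\qquad U^*U=\varphi(\Phi)^2,\qquad UU^*=\varphi(\Psi)^2=\varphi(\Phi')^2 .
\end{equation}
It follows that $(\eth^V_U)^2=(\Phi^2+\varphi(\Phi)^2)\oplus(\Psi^2+\varphi(\Psi)^2)$, so $\eth^V_U$ is invertible. We write $\cD'_w=L'+w\Phi'$.

\begin{lemma}\label{lem:Model}
The family $\cD'_w$ satisfies \eqref{E2}. The operator $R=L'U-UL$ is bounded and satisfies \eqref{U2}. Consequently $\cD$ is a Fredholm family if and only if $\cD'_{e^r}$ is coercive at $+\infty$.
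\end{lemma}

\begin{proof}
For odd $h$ the proof of Lemma \ref{lem:Estimate} applies as it stands. For even $h$ we consider, for later use, $\eth_0'+a\Psi+b\Phi'$, where $a\geq0$ is a constant and $b$ is zero or a profile. The operator $\{\eth_0',\Psi\}$ is a curvature endomorphism, and $\{\eth'_0,\Phi'\}$ is bounded. Also $|a\Psi+b\Phi'|\geq C^{-1}(a+b)|\Phi'|$, because $\Psi$ and $\Phi'$ have the same sign. Expanding the square gives
\begin{equation}\label{E3}
 \|(a+b)\Phi'v\|\leq C\big(\|(\eth_0'+a\Psi+b\Phi')v\|+\|(a+b)^{1/2}v\|\big).
\end{equation}
Take $a=1$ and $b=w$, and apply this to $w^{-1}v$. Since $J'$ is bounded, we obtain \eqref{E2}.

Let $f$ be $1-\varphi$ or $1-\varphi^2$. Let $\psi$ be a smooth even function which vanishes near zero and equals one on the support of $f$. Both $f(\Phi)$ and $\psi(\Phi)$ are bounded multiples of $\Phi$. They differ from $1$ by $\cC$-linear smoothing families, so their commutators with $L$ are bounded, and
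\begin{equation}\label{Leibniz}
 [L,f(\Phi)]=[L,f(\Phi)]\psi(\Phi)+f(\Phi)[L,\psi(\Phi)] .
\end{equation}
For odd $h$ we have $R=-\cP[L,f(\Phi)]$ with $f=1-\varphi$, and $\cP f(\Phi)=f(\Phi')\cP$. For even $h$ we have $G^*U=U^*G+[L,U^*U]$, so that with $f=1-\varphi^2$,
\begin{equation*}
 2R=2(J'U-G)=-Gf(\Phi)-f(\Phi')G-U[L,f(\Phi)],
\end{equation*}
and $Uf(\Phi)=f(\Phi')U$. In either case \eqref{Leibniz} shows that $R$ is bounded and has the form $R_1\Phi+\Phi'R_2$ with $R_1,R_2$ bounded. This proves \eqref{U2}. The last assertion follows from \eqref{Intertwine} and Lemma \ref{lem:Transfer}, applied to $U$ and to $U^*$.
\end{proof}

\subsection{Radial localization and the Fredholm criterion}
Consider on $\bbR\times N$ an operator $\cE=\gamma\pa_r+\tau\eth_N+V(r)$, with each $V(r)$ bounded, odd and self-adjoint. If $m(r)$ is real, then
\begin{equation}\label{Square}
 \|(\cE+m\epsilon)u\|^2=\|\cE u\|^2+\|mu\|^2-\ang{m'\tau u,u}.
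\end{equation}
If $\sum_j\chi_j(r)^2=1$, then
\begin{equation}\label{IMS}
 \|(\cE+m\epsilon)u\|^2=\sum_j\|(\cE+m\epsilon)\chi_ju\|^2-\sum_j\|\chi_j'u\|^2 .
\end{equation}

\begin{lemma}\label{lem:Gap}
Suppose that $|m'|\leq1/\ell$, and that $\|\cE u\|\geq c\|u\|$ for $u$ supported in $\{|m|<1\}$, where $c\leq1/2$. Then $(\cE+m\epsilon)^2\geq c^2-C/\ell$ with a universal constant $C$.
\end{lemma}

\begin{proof}
Apply \eqref{IMS} with two fixed functions of $m$, supported in $\{|m|<1\}$ and in $\{|m|>1/2\}$. Estimate each of the two main terms by \eqref{Square}.
\end{proof}

Next we justify the compression by $\Pi_k$. The operators $O$ and $\tau\eth_N$ anti-commute. Thus $\cL^0=O+\tau\eth_N$ has compact resolvent and commutes with $\Pi_k$, and $|\cL^0|\geq(2k/\ell)^{1/2}$ on the range of $1-\Pi_k$. For a bounded self-adjoint $V$ put $V_t=(1-t)V+t\Pi_kV\Pi_k$. We have
\begin{equation*}
 V-\Pi_kV\Pi_k=(1-\Pi_k)V+\Pi_kV(1-\Pi_k)
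\end{equation*}
and $(1-\Pi_k)(\cL^0+V_t\pm i)^{-1}=O(k^{-1/2})$. The resolvent identity therefore gives
\begin{equation}\label{Galerkin}
 \big\|(\cL^0+V_t-i)^{-1}-(\cL^0+V-i)^{-1}\big\|\leq Ck^{-1/2},\qquad 0\leq t\leq 1,
\end{equation}
where $C$ depends only on $\ell$ and $\|V\|$. At $t=1$ the operator is the direct sum of $\Pi_k(\cL^0+V)\Pi_k$ and the restriction of $\cL^0$ to the range of $1-\Pi_k$.

\begin{proof}[Proof of the Fredholm criterion in Theorem \ref{MainIndex}]
Put $r=\rho+y$. On $|y|<\ell$ the operator $\cL_{\ell,\rho}$ equals $\cD'_{e^r}+(y/\ell)\epsilon$. If $\cD$ is a Fredholm family, Lemmas \ref{lem:Model} and \ref{lem:Gap} bound $|\cL_{\ell,\rho}|$ below by a fixed positive constant for $1\ll\ell\ll\rho$. By \eqref{Galerkin}, half of this constant bounds $|\eth^H|$ below for large $k$.

Conversely, suppose that $|\eth^H|\geq c$ for $1\ll\ell\ll\rho\ll k$. Letting $k\to\infty$ gives $|\cL_{\ell,\rho}|\geq c$. Hence $\|\cD'_{e^r}u\|\geq(c-\ell^{-1/2})\|u\|$ for $u$ supported in $|r-\rho|<\ell^{1/2}$, whenever $\rho\geq\rho_0(\ell)$. Apply \eqref{IMS} with $m=0$ and a partition of unity at the scale $\ell^{1/2}$. The error term is at most $C\|u\|^2/\ell$, so a large $\ell$ shows that $\cD'_{e^r}$ is coercive at $+\infty$. Lemma \ref{lem:Model} completes the proof.
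\end{proof}

\subsection{The index of the model}
From now on $\cD$ is a Fredholm family. Since $\eth^H$ is invertible, the index of $\eth_N^{\oplus(k+1)}\oplus(-\eth_N)^{\oplus k}$ in $K^1(B)$ vanishes, and hence so does that of $\eth_N$. The fibers of $N\to B$ have positive dimension, so by \cite[Proposition 1 and Lemma 8]{MP} there is a self-adjoint smoothing family $Q'$ with $\eth_N+Q'$ invertible. Let
\begin{equation*}
 \cD'=\gamma\pa_r+\tau\eth_N+V(r),\qquad
 V(r)=\begin{cases}\tau Q'&r\leq0,\\ J'+e^r\Phi'&r\geq1,\end{cases}
\end{equation*}
with $V$ interpolated by a cut-off function in between. This family is coercive on $|r|>r_1$ for some $r_1\geq1$.

\begin{proposition}\label{prop:Localizer}
For $1\ll\ell\ll\rho\ll k$ we have $\Ch(\Ind\cD')=\hat\eta(\eth_N+Q')-\hat\eta(\eth^H)$.
\end{proposition}

\begin{proof}
Take $\ell$ large and $\rho>r_1+\ell$, and consider
\begin{equation*}
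 \cD'+\frac{tr-s}{\ell}\,\epsilon,\qquad t\in[0,1],\quad s\in[-\rho,\rho].
\end{equation*}
By \eqref{Square} these families are uniformly coercive. If $s=\pm\rho$, then $|tr-s|<\ell$ implies $|r|>r_1$, so they are uniformly invertible by Lemma \ref{lem:Gap}. The spectral flow in $s$ is therefore independent of $t$. At $t=0$ it is $-\Ind\cD'$, by \eqref{SfInd}.

At $t=1$ the substitution $r=s+y$ turns the path into $\cL^0+V(s+y)$. Deform $V(s+y)$ linearly to $V(s+\bar y)$. The operators remain coercive by \eqref{Square}. The endpoints remain invertible by Lemma \ref{lem:Gap}, since nothing changes on $|y|<\ell$. The potential is now bounded, so \eqref{Galerkin} allows us to compress the path by $\Pi_k$ for large $k$ without changing its spectral flow. The compressed path runs from $\tau(\eth_N+Q')+O$ to $\eth^H$, and \eqref{Variation} gives
\begin{equation*}
 \hat\eta(\eth^H)-\hat\eta\big(\tau(\eth_N+Q')+O\big)=-\Ch(\Ind\cD').
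\end{equation*}
Finally, $\tau(\eth_N+Q')+tO$ is invertible for all $t$, because its two terms anti-commute. At $t=0$ it consists of $k+1$ copies of $\eth_N+Q'$ and $k$ copies of its negative. Hence
\begin{equation}\label{Constant}
 \hat\eta\big(\tau(\eth_N+Q')+O\big)=\hat\eta(\eth_N+Q'),
\end{equation}
and the proposition follows.
\end{proof}

\section{The $\fD$ families index theorem}\label{sec:Index}

\subsection{Invertible vertical families}
Fix a smooth profile $w_1$ equal to $e^r$ for $r\leq-1$ and to $1$ for $r\geq1$. Put $w_T(r)=Tw_1(r-\log T)$ and $w_\infty=e^r$. For finite $T$ the metric $g_{w_T}$ has a cylindrical end. In the frame $\pa_r,f_\alpha,w_Te_i$, the Koszul formula shows that its Levi-Civita connection differs from the split connection pulled back from $\pa M$ by a form which is $O(1/w_T)$, together with its derivatives. So the part of $\hat A\Ch'$ containing $dr$ is $O(1/w_T)$, and it vanishes where $w_T$ is constant. Therefore
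\begin{equation}\label{Local}
 \lim_{T\to\infty}\int_{M/B}\hat A(g_{w_T})\Ch'(E)=\int_{M/B}\hat A(g_{pt})\Ch'(E).
\end{equation}

Let $S\to D\to B$ be a cross-section with product-type data as in \S\ref{sec:Cusps}. It need not be a boundary, and its components may have different dimensions. Let $A$ be as in \eqref{Pert}, with $\eth^V+A$ invertible. For the constant profile $T$ write $\eth_T+TA=\gamma\pa_r+\tau\sB_T$. By \eqref{E2}, $\sB_T$ is invertible for large $T$.

\begin{proposition}\label{prop:Adiabatic}
We have
\begin{equation*}
 \lim_{T\to\infty}\hat\eta(\sB_T)=\int_{D/B}\hat A(D/B)\,\hat\eta(\eth^V+A).
\end{equation*}
\end{proposition}

When $T(D/B)$ has a spin$^c$ structure, this is the adiabatic limit theorem of Bunke and Schick \cite[Theorem 3.12]{BS}. They define the left hand eta form by a heat integral, which agrees with our definition because \eqref{MP} holds for it as well. A detailed proof for spin$^c$ Dirac operators is given by Liu \cite{Liu1}. We only have to remove the spin$^c$ assumption. For this we use the first formula of \cite[Theorem 1]{AR}. It states that if $S=\pa M$ and the data are of product type, then
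\begin{equation}\label{AR}
 \Ch\Ind(\eth+x^{-1}A^\varepsilon)=\int_{M/B}\hat A(M/B)\Ch'(E)-\int_{D/B}\hat A(D/B)\,\hat\eta(\eth^V+A).
\end{equation}
Here $A^\varepsilon$ is a smoothing fibered cusp operator whose normal family is $A$, cut off at horizontal frequencies of size $1/\varepsilon$.

\begin{proof}
Let $\delta_T(S)$ be $\hat\eta(\sB_T)$ minus its asserted limit. Suppose first that $S=\pa M$. We can obtain $A^\varepsilon$ by composing $\chi A$ with a mollifier of radius $\varepsilon x$ in the directions of $\bbR\times Y$ and symmetrizing. Then $x^{-1}(A^\varepsilon-\chi A)$ has norm $O(\varepsilon)$ from $H^1$ to $L^2$. Since $\eth^V+A$ is invertible, \eqref{E1} bounds the $H^1$ norm by the graph norm of $\eth+x^{-1}\chi A$. For small $\varepsilon$ the two perturbations thus have the same index. By \eqref{E2} the ends $\eth_{w_T}+w_TA$ are uniformly coercive for large $T\leq\infty$. Comparing \eqref{AR} with \eqref{MP} and using \eqref{Local}, we get $\delta_T(\pa M)\to0$.

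In general we may stabilize, so that $S=S_0\times\bbT^{2h}$ with $S_0$ equidimensional. This manifold also fibers over $B\times\bbT^h$; denote this second structure by $S'$. The index of the Dirac family of $S_0\to B$ vanishes, because $\sB_T$ is invertible. The vertical index of $S'$ is a multiple of it and also vanishes. By \cite{MP, MP2} the vertical family of $S'$ has an invertible smoothing perturbation. Give $\bbR\times S$ the cusp defined by $S$ at one end and the cusp defined by $S'$ at the other. Both cusps have base dimension $h$, and the first part of the proof gives $\delta_T(S)-\delta_T(S')\to0$. Since $\bbT^h$ is spin, $\delta_T(S')\to0$ by \cite{BS}.
\end{proof}

\subsection{The Chern character}
It remains to compare $\cD$ with its model.

\begin{proposition}\label{prop:Relative}
If $\cD$ is a Fredholm family, then
\begin{multline*}
 \Ch(\Ind\cD)-\Ch(\Ind\cD')=\int_{M/B}\hat A(M/B)\Ch'(E)\\
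 -\int_{D/B}\hat A(D/B)\,\hat\eta(\eth^V_U)-\hat\eta(\eth_N+Q').
\end{multline*}
\end{proposition}

\begin{proof}
Reverse the grading and the sign of Clifford multiplication on the model. The family $\cD\oplus(-\cD')$ on $M\sqcup(\bbR\times N)$ then has index $\Ind\cD-\Ind\cD'$. We leave the end $r\to-\infty$ untouched. On the two ends $r\to+\infty$ put
\begin{equation*}
 \cE_w=\cD_w\oplus(-\cD'_w),\qquad\hat\Phi=\Phi\oplus(-\Phi'),\qquad
 \Gamma=\begin{pmatrix}0&U^*\\U&0\end{pmatrix}.
\end{equation*}
The operator $\Gamma$ is odd. By \eqref{Intertwine}, $\Gamma^2=\varphi(\hat\Phi)^2$, and $\{\cE_w,\Gamma\}$ is off-diagonal with entries $-R$ and $-R^*$. In particular this anti-commutator does not depend on $w$. For a constant $\mu$,
\begin{equation}\label{Coupled}
 \|(\cE_w+\mu\Gamma)u\|^2=\|\cE_wu\|^2+\mu^2\|\Gamma u\|^2+\mu\ang{\{\cE_w,\Gamma\}u,u}.
\end{equation}
We also need the operator
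\begin{equation*}
 \cE^0_T=(\eth_0+T\Phi)\oplus-(\eth_0'+T\Psi).
\end{equation*}
Its anti-commutator with $\Gamma$ is again bounded and independent of $T$. The estimate \eqref{E2}, with $\hat\Phi$ in place of $\Phi$, holds for $\cE_w$. It also holds uniformly on the segment from $\cE_T$ to $\cE^0_T$. For the circle model this is \eqref{E3} with $a=1-t+tT$ and $b=(1-t)T$.

Combining \eqref{E2} with $\|u\|\leq\|\Gamma u\|+C\|\hat\Phi u\|$ gives, when $w\geq T$ and $T$ is large,
\begin{equation*}
 \|u\|^2\leq C_1\big(\|\Gamma u\|^2+T^{-2}\|\cE_wu\|^2\big).
\end{equation*}
For $0\leq\mu\leq T$ the right hand side of \eqref{Coupled} is thus at least $(\mu^2/C_1-C_2\mu)\|u\|^2$. Hence there is a $\mu_0$, independent of $T$ and $w$, such that
\begin{equation}\label{Large}
 \|(\cE_w+\mu\Gamma)u\|\geq\|u\|\qquad\text{if }\mu_0\leq\mu\leq T\leq w .
\end{equation}
The same holds with $\cE_w$ replaced by any point of the segment from $\cE_T$ to $\cE_T^0$.

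Take $T$ large. We deform the end $\cE_{e^r}$ in three steps.

\smallskip
(i) Add $\mu\Gamma$, with $\mu$ increasing from $0$ to $\mu_0$. Let $u$ be supported in $r>\log T$. By \eqref{U2} and \eqref{E2}, the last term of \eqref{Coupled} has absolute value at most
\begin{equation*}
 C\mu_0T^{-1/2}\big(\|\cE_{e^r}u\|+\|u\|\big)\|u\| .
\end{equation*}
Since $\cE_{e^r}$ is coercive, this homotopy is uniformly coercive.

\smallskip
(ii) Replace $e^r$ by $\min(e^r,s)$, with $s$ decreasing from $\infty$ to $T$. This is uniformly coercive by \eqref{Large}, and it ends at $\cE_T+\mu_0\Gamma$.

\smallskip
(iii) Increase $\mu$ to $T$, move linearly from $\cE_T$ to $\cE^0_T$, and add the small term $T^{-1}\Omega$ to the first summand. This too is uniformly coercive by \eqref{Large}.

\smallskip
By \eqref{Warped}, the resulting end is the operator $\gamma\pa_r+\tau\sB_T$ of Proposition \ref{prop:Adiabatic} for $S=\pa M\sqcup N^{\mathrm{op}}$, with perturbed vertical family $\eth^V_U$. At $r\to-\infty$ we have reversed both the grading and the outward direction, so the boundary operator there is $\eth_N+Q'$. The form $\hat A\Ch'$ on $\bbR\times N$ does not contain $dr$. Indeed, the twisting connection is pulled back from $N$, and the metric is the product of $g_Y$ with a fixed metric on a line or a surface. Now \eqref{MP} gives
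\begin{equation*}
 \Ch(\Ind\cD)-\Ch(\Ind\cD')=\int_{M/B}\hat A(g_{w_T})\Ch'(E)-\hat\eta(\sB_T)-\hat\eta(\eth_N+Q').
\end{equation*}
Let $T\to\infty$ and apply \eqref{Local} and Proposition \ref{prop:Adiabatic}.
\end{proof}

Adding the formulas of Propositions \ref{prop:Localizer} and \ref{prop:Relative} gives \eqref{Formula}. This completes the proof of Theorem \ref{MainIndex}.

\medskip
{\bf Remark.} If $\Phi$ is invertible, we can take $\kappa$ small and $\cK=0$. Then \eqref{Formula} reduces to \eqref{AR}. Suppose instead that $A=A'=0$, that $\ker\eth^V$ has constant rank, and that $h$ is odd. We can then take $\cK=\ker\eth^V$, so that $\Phi'=0$, and $\hat\eta(\eth^V_U)$ is the Bismut-Cheeger eta form \cite{Liu2}. For a product-type metric and $Q$ anti-commuting with $\gamma$, we have $\eth^H=\tau\sB+O$, where $\sB$ is the perturbed horizontal operator of \cite{AR}. As in \eqref{Constant}, $\eth^H$ is invertible exactly when $\sB$ is, and $\hat\eta(\eth^H)=\hat\eta(\sB)$. We recover in this way Vaillant's criterion and the second formula of \cite[Theorem 1]{AR}. For even $h$ the operator $\sB$ appears on the sections which are constant along $\bbS^1$.

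\section{Examples}\label{sec:Examples}

Let $X$ be the product of a disc with $\bbT^2$, and twist the spinors by a line bundle of degree one on $\bbT^2$. Take for $Z$ one of the two circle factors of $\bbT^2$. The vertical family has spectral flow $\pm1$ around the other factor, so no perturbation $\eth^V+A$ has null spaces of constant dimension. None of the formulas of \cite{AR} applies, whereas Theorems \ref{MainExist} and \ref{MainIndex} do.

Next let $\pa X=Y\times\bbS^1$ with periodic spinors on the circle. Twist by the connection $d+i(f+x)\,d\theta$, where $f:Y\to[0,1/2]$ is any smooth function. The non-zero Fourier modes are coercive by \eqref{E2}. On the zero mode $\eth=\eth_0+(e^rf+1)\sigma$, for a self-adjoint involution $\sigma$ which anti-commutes with $\eth_0$. Hence $\operatorname{Re}\ang{\eth u,\sigma u}\geq\|u\|^2$. So the unperturbed operator is Fredholm, although its vertical null space is non-zero exactly on the arbitrary closed set $\{f=0\}$.

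\begin{proof}[Proof of Theorem \ref{MainExample}]
Let $B=\{(\zeta,t)\in\mathbb C\times\bbR:|\zeta|^2+t^2=1\}$. For a small $\nu>0$ define
\begin{equation*}
 H=\begin{pmatrix}-a&0\\0&a\end{pmatrix},\qquad
 G=\begin{pmatrix}a&\nu\delta^*\\ \nu\delta&-a\end{pmatrix},
\end{equation*}
where
\begin{equation*}
 a=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad
 \delta=\begin{pmatrix}q+\zeta/100&1\\1&1\end{pmatrix},\qquad q=\frac{2048}{2187}.
\end{equation*}
Let $f(t)$ be smooth, zero for $t\leq0$ and positive for $t>0$, with $\|fG\|\leq1/2$. Take a disc with a hyperbolic cusp at its boundary, and twist the spinors by a trivial bundle of rank four. We can choose the family of unitary connections so that on the cusp
\begin{equation*}
 \eth^+=-\pa_r+\eth_x,\qquad \eth_x=-ie^r\pa_\theta-(H+e^rfG).
\end{equation*}

For $s\neq1$ the matrix $\diag(1,1,-1,-1)(H+sG)$ has definite Hermitian part, so $H+sG$ is invertible. For $s=1$ it is invertible because $\det\delta\neq0$. The matrix $G$ is invertible as well. Thus $H+sG$ is uniformly invertible for $s\geq0$, and $\eth_x$ is uniformly invertible for small $x$.

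On the non-zero Fourier modes the vertical family is invertible. These modes are coercive by \eqref{E2}, uniformly when $e^r$ is replaced by any large profile. Up to sign, the zero mode is
\begin{equation*}
 \mathcal T=\pa_r+H+e^rfG ,
\end{equation*}
which we study on the whole line. If $f=0$, then $\|\mathcal T^{-1}\|\leq1$. If $f>0$, then $\mathcal T$ is a translate of $\mathcal T_\nu=\pa_r+H+e^rG$, which is Fredholm on the domain $\{u\in H^1:e^ru\in L^2\}$. For $\nu=0$ its kernel lies in the first block and its cokernel in the second. Each is spanned by the functions $k_j=\exp(j(r-e^r))$, $j=1,2$, placed in the $j$-th component. For small $\nu$, the Schur complement reduces $\mathcal T_\nu$ to the $2\times2$ matrix
\begin{equation*}
 \nu(\delta_{ij}S_{ij})+O(\nu^2),\qquad S_{ij}=\int_\bbR e^rk_ik_j\,dr=\frac{(i+j)!}{(i+j)^{i+j+1}} .
\end{equation*}
We have $S_{12}^2=qS_{11}S_{22}$, and so $\det(\delta_{ij}S_{ij})=S_{11}S_{22}\,\zeta/100$.

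Fix $\nu$ small. Then $\mathcal T$ is uniformly invertible outside the cap $\{|\zeta|<1/2,\ t>0\}$. On the cap $f$ is bounded below, so $\mathcal T$ is uniformly coercive there. Hence $\eth$ is a Fredholm family. The determinant of the reduced matrix has winding number one around the boundary of the cap, so $\Ind\mathcal T\in K^0(\bbS^2)$ has first Chern number $\pm1$.

Let $\eth^{(T)}$ be the Dirac family with a cylindrical end obtained from $\eth$ by replacing $e^r$ with $w_T$. Its index is independent of large $T$. By \eqref{MP} and the argument for \eqref{Local}, $\lim\hat\eta(\eth_x)$ exists and
\begin{equation*}
 \Ch(\Ind\eth^{(T)})=\int_{M/B}\hat A(M/B)\Ch'(E)-\lim_{x\to0}\hat\eta(\eth_x).
\end{equation*}
On the non-zero modes the ends of $\eth$ and $\eth^{(T)}$ are homotopic through coercive ends. On the zero mode the end of $\eth^{(T)}$ is joined to $\pa_r+H$ by the coercive ends $\pa_r+H+sfG$, $0\leq s\leq T$. The end of $\eth$ is obtained by gluing $\mathcal T$ to $\pa_r+H$ along a long invertible neck. By the relative index theorem \cite{Bunke95}, $\Ind\eth=\Ind\eth^{(T)}+\Ind\mathcal T$. The two sides in Theorem \ref{MainExample} therefore differ by a generator of $H^2(\bbS^2;\mathbb Z)$.
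\end{proof}

{\bf Remark.} The identity of forms in \cite{AR} uses the $L^2$ connection on the index bundle. This requires the null spaces of $\eth$ to vary differentiably in $L^2$, which cannot be expected when $\ker\eth^V$ jumps. For instance, the end $\pa_r+\alpha+b^2e^r$ with $0<\alpha<1/2$ is coercive uniformly in $b\in\bbR$. Its decaying solution $\exp(-\alpha r-b^2e^r)$, as an element of $L^2(0,\infty)$, is not differentiable at $b=0$.

\begin{thebibliography}{99}

\bibitem{AR} P. Albin and F. Rochon, \emph{Families index for manifolds with hyperbolic cusp singularities}, Int. Math. Res. Not. (2009), 625--697; arXiv:0801.1969.

\bibitem{ASskew} M. F. Atiyah and I. M. Singer, \emph{Index theory for skew-adjoint Fredholm operators}, Publ. Math. IH\'ES \textbf{37} (1969), 5--26.

\bibitem{AS4} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators IV}, Ann. of Math. \textbf{93} (1971), 119--138.

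\bibitem{BC} J.-M. Bismut and J. Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. \textbf{2} (1989), 33--70.

\bibitem{Bunke95} U. Bunke, \emph{A K-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem{Bunke09} U. Bunke, \emph{Index theory, eta forms, and Deligne cohomology}, Mem. Amer. Math. Soc. \textbf{198} (2009), no. 928.

\bibitem{BS} U. Bunke and T. Schick, \emph{Smooth K-theory}, Ast\'erisque \textbf{328} (2009), 45--135; arXiv:0707.0046.

\bibitem{DZ} X. Dai and W. Zhang, \emph{Higher spectral flow}, J. Funct. Anal. \textbf{157} (1998), 432--469.

\bibitem{DD} J. Dixmier and A. Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963), 227--284.

\bibitem{Ebert} J. Ebert, \emph{Elliptic regularity for Dirac operators on families of noncompact manifolds}, arXiv:1608.01699.

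\bibitem{DW} H. Fukaya, M. Furuta, S. Matsuo, T. Onogi, S. Yamaguchi and M. Yamashita, \emph{The Atiyah-Patodi-Singer index and domain-wall fermion Dirac operators}, Comm. Math. Phys. \textbf{380} (2020), 1295--1311.

\bibitem{GSV} D. Grieser, \'A. S\'anchez-Hern\'andez and B. Vertman, \emph{Analysis on fibred cusp spaces}, arXiv:2507.15467.

\bibitem{LMP} E. Leichtnam, R. Mazzeo and P. Piazza, \emph{The index of Dirac operators on manifolds with fibered boundaries}, Bull. Belg. Math. Soc. Simon Stevin \textbf{13} (2006), 845--855.

\bibitem{Liu1} B. Liu, \emph{Equivariant eta forms and equivariant differential K-theory}, Sci. China Math. \textbf{64} (2021), 2159--2206; arXiv:1610.02311.

\bibitem{Liu2} B. Liu, \emph{Bismut-Cheeger eta form and higher spectral flow}, arXiv:2105.01926.

\bibitem{LS} T. Loring and H. Schulz-Baldes, \emph{The spectral localizer for even index pairings}, J. Noncommut. Geom. \textbf{14} (2020), 1--23.

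\bibitem{MP} R. B. Melrose and P. Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, J. Differential Geom. \textbf{46} (1997), 99--180.

\bibitem{MP2} R. B. Melrose and P. Piazza, \emph{An index theorem for families of Dirac operators on odd-dimensional manifolds with boundary}, J. Differential Geom. \textbf{46} (1997), 287--334.

\bibitem{MR} R. B. Melrose and F. Rochon, \emph{Index in K-theory for families of fibred cusp operators}, K-Theory \textbf{37} (2006), 25--104.

\bibitem{Moroianu} S. Moroianu, \emph{Fibered cusp versus $d$-index theory}, arXiv:math/0610723.

\bibitem{Vaillant} B. Vaillant, \emph{Index and spectral theory for manifolds with generalized fibred cusps}, Ph.D. thesis, Bonn, 2001; arXiv:math/0102072.

\bibitem{Wahl} C. Wahl, \emph{On the noncommutative spectral flow}, J. Ramanujan Math. Soc. \textbf{22} (2007), 135--187; arXiv:math/0602110.

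\bibitem{Wittmann} A. Wittmann, \emph{Analytical index and eta forms for Dirac operators with one-dimensional kernel over a hypersurface}, arXiv:1503.02002.

\end{thebibliography}

\end{document}
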